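\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}

\newcommand{\tw}{\textsf{\textup{tw}}}
\newcommand{\pw}{\textsf{\textup{pw}}}
\newcommand{\con}{\textsf{\textup{con}}}
\newcommand{\vol}{\textsf{\textup{vol}}}
\newcommand{\rk}{\textsf{\textup{rk}}}
\newcommand{\dd}{\textsf{\textup{d}}}
\newcommand{\ee}{\textsf{\textup{e}}}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\allowdisplaybreaks

\begin{document}
\title{\bf The Treewidth of Line Graphs of Graphs with Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood proved that if $G$ has average degree $d$, then its line graph $L(G)$ has treewidth greater than $\frac18d^2+\frac34d-2$. We strengthen this theorem in two ways. First, for all $n$ and $m$, we determine exactly the minimum treewidth of $L(G)$ over all graphs $G$ with $n$ vertices and $m$ edges. Second, for every degree sequence, we determine the minimum treewidth of $L(G)$ over all graphs $G$ with that degree sequence, up to an absolute constant factor. The first formula also holds for pathwidth. We show that the second does not.
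\end{abstract}

\section{Introduction}
\label{sec:intro}

Treewidth quantifies how closely a graph resembles a tree, and is a central parameter of structural and algorithmic graph theory. The \emph{line graph} $L(G)$ of a graph $G$ has the edges of $G$ as its vertices, two being adjacent when they share an endpoint. Its treewidth $\tw(L(G))$ measures the congestion needed to route $G$ in a tree \cite{HW}, and the cost of contracting a tensor network on $G$ \cite{MS}. This paper asks how large the degrees of $G$ force $\tw(L(G))$ to be. (All graphs are finite and simple.)

The edges at a vertex are pairwise adjacent, so $\tw(L(G))\geq\Delta(G)-1$, where $\Delta(G)$ is the maximum degree. Harvey and Wood \cite[Theorem~1.1]{HW} proved that if $G$ has average degree $\dd(G)$, then
\begin{equation}
\label{eq:HW}
\tw(L(G))>\tfrac18\dd(G)^2+\tfrac34\dd(G)-2.
\end{equation}
They showed that powers of long paths come within $1$ of this bound, and gave a sharp bound of about $\frac14\delta(G)^2$ in terms of the minimum degree $\delta(G)$. Liu and Lu \cite{LL} extended their method to linear hypergraphs. For the related parameter of cutwidth, Kloeckner \cite{Kl} gave a lower bound in terms of degeneracy, and Rauch and Rautenbach \cite{RR} gave an asymptotically sharp bound on the number of edges in a graph of given order and cutwidth.

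\paragraph{Order and Size.}
Our first result replaces \eqref{eq:HW} by a bound that is exact for every number of vertices and edges. For $0\leq s\leq n$, let $F(n,s)$ be the minimum of $\sum_{i=0}^{s}\binom{a_i}{2}$ over all non-negative integers $a_0,\dots,a_s$ with sum $n-s$. By convexity,
$$F(n,s)=q(n-s)-(s+1)\tbinom{q+1}{2},\qquad\text{where } q=\lfloor\tfrac{n-s}{s+1}\rfloor.$$

\begin{theorem}
\label{thm:size}
Let $1\leq m\leq\binom n2$. Over all graphs $G$ with $n$ vertices and $m$ edges,
$$\min_G\tw(L(G))=\min_G\pw(L(G))=\max_{1\leq s\leq n}\left\lceil\frac{m-F(n,s)}{s}\right\rceil-1.$$
\end{theorem}

For dense graphs this improves the leading term of \eqref{eq:HW}, by a factor of up to $2$. For example, if $\dd(G)=\frac34n$ then $s=1$ gives $\tw(L(G))\geq\frac29\dd(G)^2-1$. The case $m=\binom n2$ is the determination of $\tw(L(K_n))$ in \cite{HWK}. Letting $n$ vary gives the exact form of \eqref{eq:HW}.

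\begin{corollary}
\label{cor:avg}
Let $d\geq2$ be real, and let $\theta$ be the fractional part of $\frac d2$. Over all graphs $G$ with $\dd(G)\geq d$,
$$\min_G\tw(L(G))=\min_G\pw(L(G))=\left\lfloor\tfrac18d^2+\tfrac34d+\tfrac12\theta(1-\theta)\right\rfloor.$$
\end{corollary}

Both results are proved in Section~\ref{sec:size}.

\paragraph{Degree Sequences.}
When the degrees are uneven, their average loses much of the information they carry. We therefore ask for the best bound in terms of the whole degree sequence. A sequence $\bd=(d_1,\dots,d_n)$ with $d_1\geq\dots\geq d_n$ is \emph{graphic} if it is the degree sequence of some graph, called a \emph{realisation} of $\bd$. We always assume $d_1\geq1$. Writing $x_+:=\max\{x,0\}$, define
$$\Psi(\bd):=\max_{1\leq h,k\leq n}\ \frac{1}{hk}\Big(\sum_{i\leq h}d_i-\sum_{i>k}d_i\Big)_+^2.$$
The difference in brackets is familiar from the classical criteria for a sequence to be graphic; see \cite{FHM}. We prove the following in Section~\ref{sec:lower}.

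\begin{theorem}
\label{thm:lower}
For every graph $G$ with degree sequence $\bd$,
$$\tw(L(G))\geq\max\{d_1,\tfrac18\Psi(\bd)\}-1.$$
\end{theorem}

Taking $h=k=n$ gives $\Psi(\bd)\geq\dd(G)^2$. So Theorem~\ref{thm:lower} recovers the leading term of \eqref{eq:HW}, and by Corollary~\ref{cor:avg} the constant $\frac18$ is best possible. Other choices of $h$ and $k$ can gain an unbounded factor. Suppose $G$ is bipartite, with degree $p$ on one side and degree $q\leq p$ on the other. Taking $h$ to be the size of the first side and $k=n$ gives $\tw(L(G))\geq\frac1{16}pq-1$. For $p=q^2$ this has order $q^3$, whereas the bounds above in terms of maximum, minimum and average degree are all $O(q^2)$. (For $G=K_{p,q}$, a separate argument in \cite{HW} gives $\frac12pq-1$.)

Our main result is a converse: for \emph{every} degree sequence, Theorem~\ref{thm:lower} is optimal up to an absolute constant factor.

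\begin{theorem}
\label{thm:upper}
There is a constant $C$ such that every graphic sequence $\bd$ has a realisation $G$ with
$$\tw(L(G))\leq C\,(d_1+\Psi(\bd))-1.$$
Hence the minimum of $\tw(L(G))+1$ over all realisations $G$ of $\bd$ is $\Theta(d_1+\Psi(\bd))$.
\end{theorem}

The proof occupies Sections~\ref{sec:host} and~\ref{sec:upper}. It gives $C=2^{45}$, which we have not tried to optimise. In Section~\ref{sec:pw} we show that Theorem~\ref{thm:upper} is false for pathwidth.

\section{Treewidth and Congestion}
\label{sec:con}

A \emph{tree decomposition} of a graph assigns a set of vertices (a \emph{bag}) to each node of a tree, so that any two adjacent vertices share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} $\tw$ is the least possible size of a largest bag, minus $1$. The \emph{pathwidth} $\pw$ is obtained by requiring the tree to be a path.

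Following Bienstock \cite{Bi}, an \emph{embedding} of $G$ is an injection from $V(G)$ to the leaves of a tree with maximum degree at most $3$. Each edge of $G$ is routed along the path between the images of its endpoints. Let $\con(G)$ be the least $c$ such that some embedding routes at most $c$ edges through each node. Clearly $\con$ does not increase on taking subgraphs. A rooted tree is \emph{binary} if each non-leaf has exactly two children.

\begin{theorem}[Harvey and Wood {\cite[Section~2]{HW}}]
\label{thm:con}
Let $G$ be an $n$-vertex graph with at least one edge.
\begin{itemize}
\item $\tw(L(G))+1=\con(G)$, and $\con(G)$ is attained by a bijection from $V(G)$ to the leaves of a binary tree.
\item $\pw(L(G))+1$ is the minimum, over all labellings of $V(G)$ by $1,\dots,n$, of
$$\max_{1\leq t\leq n}|\{ij\in E(G): i\leq t\leq j\}|.$$
\end{itemize}
\end{theorem}

The next lemma is a weighted form of the `significant node' argument of \cite{HW}. We shall apply it repeatedly. For a function $w$ on $V(G)$, write $w(A):=\sum_{v\in A}w(v)$.

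\begin{lemma}
\label{lem:cut}
Let $w$ be a non-negative function on $V(G)$, and let $0\leq\omega<w(V(G))$. Then there are a set $Z\subseteq V(G)$ and disjoint sets $A,B\subseteq Z$ such that:
\begin{itemize}
\item $w(A),w(B)\leq\omega<w(Z)$,
\item all but at most $\con(G)$ of the edges meeting $Z$ lie inside $A$ or inside $B$, and
\item $Z=A\cup B$ or $|Z|=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an optimal embedding in a binary tree. Choose a node $u$, as far from the root as possible, such that the set $Z$ of vertices placed at or below $u$ has $w(Z)>\omega$. If $u$ is a leaf, let $A=B=\emptyset$. Otherwise let $A$ and $B$ be the corresponding sets for the two children of $u$. An edge that meets $Z$ and lies inside neither $A$ nor $B$ is routed through $u$.
\end{proof}

\section{Exact Bound in Terms of Order and Size}
\label{sec:size}

The lower bound in Theorem~\ref{thm:size} comes from the following lemma.

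\begin{lemma}
\label{lem:size}
Let $G$ be an $n$-vertex graph with $\con(G)\leq c$. If $s\geq0$ and $a_0,\dots,a_s$ are positive integers with sum at least $n-s$, then
$$|E(G)|\leq cs+\sum_{i=0}^s\binom{a_i}{2}.$$
\end{lemma}
\begin{proof}
We use induction on $s$. We may assume that $a:=a_s$ is the least of the $a_i$. If $n\leq a$, which includes the case $s=0$, then $|E(G)|\leq\binom a2$ and we are done. Otherwise apply Lemma~\ref{lem:cut} with unit weights and $\omega=a$. Since $|Z|>a\geq1$, we have $Z=A\cup B$. Thus $|A|+|B|=a+1+e$ for some integer $e$ with $0\leq e\leq a-1$. Since $|A|,|B|\leq a$, convexity gives
$$\tbinom{|A|}{2}+\tbinom{|B|}{2}\leq\tbinom a2+\tbinom{e+1}{2}.$$
The integers $a_0-e,a_1,\dots,a_{s-1}$ are positive, and their sum is at least $n-s-a-e=|V(G-Z)|-(s-1)$. Applying induction to $G-Z$,
$$|E(G)|\leq c+\tbinom a2+\tbinom{e+1}{2}+c(s-1)+\tbinom{a_0-e}{2}+\sum_{i=1}^{s-1}\tbinom{a_i}{2}.$$
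Finally, $\binom{e+1}{2}+\binom{a_0-e}{2}\leq\binom{a_0}{2}$, since $K_{a_0}$ contains cliques of orders $e+1$ and $a_0-e$ with exactly one common vertex.
\end{proof}

The matching construction uses linear programming duality. The min--max relation involved is the Greene--Kleitman theorem \cite{GK} for an interval order. Duality is also used for cutwidth in \cite{RR}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $c:=\max_{1\leq s\leq n}\lceil(m-F(n,s))/s\rceil\geq1$. Replacing a term $a_i=0$ by $1$ does not change $\binom{a_i}{2}$. So Lemma~\ref{lem:size} gives $m\leq s\,\con(G)+F(n,s)$ for every $s$ and every graph $G$ with $n$ vertices and $m$ edges. Hence $\pw(L(G))\geq\tw(L(G))\geq c-1$.

Conversely, consider the following linear program, with a variable $x_{ij}$ for $1\leq i<j\leq n$:
$$\text{maximise }\sum_{i<j}x_{ij}\quad\text{subject to}\quad 0\leq x_{ij}\leq1\quad\text{and}\quad\sum_{ij:\,i\leq t\leq j}x_{ij}\leq c\quad(1\leq t\leq n).$$
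The dual minimises $c\sum_ty_t+\sum_{i<j}z_{ij}$ subject to $y,z\geq0$ and $z_{ij}+\sum_{t=i}^jy_t\geq1$. The matrix of the $n$ sum constraints has consecutive ones in each column, so it is totally unimodular, and both programs have integral optimal solutions \cite[Chapter~19]{Sch}.

In such a dual solution, let $s$ be the number of $t$ with $y_t\geq1$. The other $n-s$ points form $s+1$ intervals (some possibly empty), and $z_{ij}\geq1$ whenever $i$ and $j$ are in the same interval. So the optimum is at least $cs+F(n,s)$. This is at least $m$, by the choice of $c$ if $s\geq1$, and since $F(n,0)=\binom n2$ otherwise. Hence an integral optimal primal solution has $x_{ij}=1$ for at least $m$ pairs. By Theorem~\ref{thm:con}, any $m$ of these pairs form a graph $G$ with $\pw(L(G))\leq c-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avg}]
Write $\rho:=\frac d2=k+\theta$, where $k\geq1$ is an integer, and let
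$$\phi:=\tfrac18d^2+\tfrac34d+\tfrac12\theta(1-\theta)=\tfrac12k(k+3)+(k+2)\theta=(k+2)\rho-\tbinom{k+1}{2}.$$
Suppose $G$ has $n$ vertices, $m$ edges and $\con(G)\leq\phi$. Write $n=s(k+2)+r$ with $0\leq r\leq k+1$. If $r\geq1$, apply Lemma~\ref{lem:size} to $r,k+1,\dots,k+1$ to get $m\leq s(k+2)\rho+\binom r2<\rho n$. If $r=0$, apply it to $1,k,k+1,\dots,k+1$ to get $m\leq s(k+2)\rho-k<\rho n$. Thus $\dd(G)\geq d$ implies $\con(G)>\phi$, that is, $\tw(L(G))\geq\lfloor\phi\rfloor$.

Now let $j:=\lfloor(k+2)\theta\rfloor+1\leq k+2$. Take the $k$th power of the path $(1,\dots,n)$, and add the edge $\{i,i+k+1\}$ for each $i\leq n-k-1$ that is congruent to one of $1,\dots,j$ modulo $k+2$. By Theorem~\ref{thm:con}, this graph $G$ has
$$\pw(L(G))+1\leq\sum_{l=1}^k(l+1)+j=\lfloor\phi\rfloor+1.$$
As $n\to\infty$, its average degree tends to $2(k+\frac{j}{k+2})>d$.
\end{proof}

\section{Lower Bound in Terms of the Degree Sequence}
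\label{sec:lower}

Given $\bd$, let $V:=\{1,\dots,n\}$, where vertex $v$ is to have degree $d_v$. For $X,Y\subseteq V$, not necessarily disjoint, define
$$\vol(X):=\sum_{v\in X}d_v\qquad\text{and}\qquad\sigma(X,Y):=\vol(X)+\vol(Y)-\vol(V).$$
For given $|X|$ and $|Y|$, the value $\sigma(X,Y)$ is greatest when $X$ and $Y$ are initial segments of $V$. So $\Psi(\bd)$ is the least number such that
\begin{equation}
\label{eq:psi}
\sigma(X,Y)\leq\sqrt{\Psi(\bd)\,|X|\,|Y|}\qquad\text{for all }X,Y\subseteq V.
\end{equation}
For a graph $G$, let $\ee_G(X,Y)$ be the number of ordered pairs $(u,v)\in X\times Y$ with $uv\in E(G)$. If $G$ realises $\bd$, then $\ee_G(X,Y)\geq\vol(X)-\vol(V\setminus Y)=\sigma(X,Y)$. Theorem~\ref{thm:lower} is therefore a consequence of the next lemma.

\begin{lemma}
For every graph $G$ and all $X,Y\subseteq V(G)$,
$$\ee_G(X,Y)\leq\sqrt{8\,\con(G)\,|X|\,|Y|}.$$
\end{lemma}
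\begin{proof}
We may assume that $c:=\con(G)\geq1$ and that $X,Y\neq\emptyset$. Let $\lambda:=\sqrt{|Y|/|X|}$, let $w:=\lambda\mathbf1_X+\lambda^{-1}\mathbf1_Y$, and let $\omega:=\sqrt{8c}$. For $U\subseteq V(G)$, put $f(U):=\ee_G(X\cap U,Y\cap U)$. If $w(U)\leq\omega$, then
\begin{equation}
\label{eq:light}
f(U)\leq|X\cap U|\,|Y\cap U|\leq\tfrac14w(U)^2\leq\tfrac14\omega\,w(U).
\end{equation}
We prove by induction on $|U|$ that $f(U)\leq\frac12\omega\,w(U)$ for every $U$. By \eqref{eq:light} we may assume $w(U)>\omega$. Apply Lemma~\ref{lem:cut} to $G[U]$. Each edge gives at most two ordered pairs, and $2c=\frac14\omega^2<\frac14\omega\,w(Z)$. So by \eqref{eq:light} and induction,
$$f(U)\leq f(A)+f(B)+2c+f(U\setminus Z)\leq\tfrac12\omega\,w(Z)+\tfrac12\omega\,w(U\setminus Z)=\tfrac12\omega\,w(U).$$
The lemma is the case $U=V(G)$, since $w(V(G))=2\sqrt{|X||Y|}$.
\end{proof}

\section{Realisations and Host Graphs}
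\label{sec:host}

The difficulty in Theorem~\ref{thm:upper} is that every degree must be met exactly, and a sequence may have very few realisations. The following lemma reduces the problem to finding a \emph{host} graph $\Gamma$ that satisfies an approximate Hall-type condition with room to spare. The realisation it produces need not be a subgraph of $\Gamma$. The treatment of odd cycles at the end of the proof goes back to Fulkerson, Hoffman and McAndrew \cite{FHM}.

\begin{lemma}
\label{lem:host}
Let $\bd$ be a graphic sequence with positive terms, let $\Gamma$ be a graph on $V$, and let $\epsilon,W\geq0$. Suppose that:
\begin{enumerate}
\item[\textup{(a)}] $\sigma(X,Y)\leq\frac12\ee_\Gamma(X,Y)+\epsilon$ for all $X,Y\subseteq V$, and
\item[\textup{(b)}] $\con(H)\leq W$ for every subgraph $H$ of $\Gamma$ in which each vertex $v$ has degree at most $2d_v$.
\end{enumerate}
Then $\bd$ has a realisation $G$ with $\con(G)\leq W+8\epsilon+3$.
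\end{lemma}
\begin{proof}
Consider the polytope of all $x\in[0,1]^{\binom V2}$ with $\sum_{u\neq v}x_{uv}=d_v$ for each $v$. It is non-empty since $\bd$ is graphic. Let $\gamma_{uv}:=0$ if $uv\in E(\Gamma)$, and $\gamma_{uv}:=1$ otherwise. Choose an extreme point $x$ minimising $\sum\gamma_{uv}x_{uv}$, and let $H$ be the graph of pairs with $x_{uv}>0$.

Call $uv$ \emph{fractional} if $0<x_{uv}<1$. As $x$ is extreme, the incidence vectors of the fractional edges are linearly independent, so there are no more of these edges than vertices meeting them. Each such vertex meets at least two of them. Hence the fractional edges form disjoint cycles. These cycles are odd by independence, so $x=\frac12$ on them. In particular, $\deg_H(v)\leq d_v+1\leq2d_v$.

By complementary slackness there are reals $y_v$, for $v\in V$, such that
\begin{equation}
\label{eq:slack}
x_{uv}>0\ \Rightarrow\ y_u+y_v\geq\gamma_{uv},\qquad\qquad x_{uv}<1\ \Rightarrow\ y_u+y_v\leq\gamma_{uv}.
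\end{equation}

\begin{claim}
\label{cl:threshold}
For every real $a$, at most $4\epsilon$ edges of $H$ can be written as $uv$ with $y_u>a$ and $y_v\geq-a$.
\end{claim}
\begin{proof}
Let $X:=\{u:y_u>a\}$ and $Y:=\{v:y_v\geq-a\}$. Write $x(X,Y)$ for the sum of $x_{uv}$ over ordered pairs of distinct vertices in $X\times Y$. By \eqref{eq:slack}, $x(V\setminus X,V\setminus Y)=0$, and $x=1$ on every edge of $\Gamma$ between $X$ and $Y$. Hence
$$\sigma(X,Y)=x(X,Y)-x(V\setminus X,V\setminus Y)=x(X,Y)\geq\ee_\Gamma(X,Y).$$
Now (a) gives $x(X,Y)\leq2\epsilon$, and $x\geq\frac12$ on each edge of $H$.
\end{proof}

\begin{claim}
$\con(H)\leq W+8\epsilon$.
\end{claim}
\begin{proof}
Let $a_1<a_2<\cdots$ be the values taken by $|y_v|$, and let $Z_i:=\{v:|y_v|=a_i\}$. Call an edge $uv$ of $H$ \emph{flat} if $y_u+y_v=0$. A flat edge lies inside some $Z_i$, and is in $\Gamma$ by \eqref{eq:slack}.

Every other edge of $H$ can be written as $uv$ with $y_u+y_v>0$ and $y_u\geq|y_v|$. Say it \emph{covers} $i$ if $|y_v|\leq a_i\leq y_u$. In that case either $y_u>a_i$ and $y_v\geq-a_i$, or $y_u=a_i$ and $y_v>-a_i$. Applying Claim~\ref{cl:threshold} with $a=a_i$, and with $a$ slightly less than $a_i$, shows that at most $8\epsilon$ edges cover $i$.

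By (b) and Theorem~\ref{thm:con}, the line graph of the flat edges inside $Z_i$ has a tree decomposition, on a tree $T_i$, with bags of size at most $W$. (Use one empty bag if there are no such edges.) Add the edges covering $i$ to every bag of $T_i$, and join $T_i$ to $T_{i+1}$ by an edge. A non-flat edge covers an interval of indices, which includes $i$ if the edge meets $Z_i$. So the result is a tree decomposition of $L(H)$.
\end{proof}

It remains to round $x$. Since $\sum x_{uv}=\frac12\vol(V)$ is an integer, the number of fractional cycles is even. Take an optimal embedding of $H$ in a binary tree. Choose one vertex on each fractional cycle, list the chosen vertices in the left-to-right order of the leaves, and pair the first with the second, the third with the fourth, and so on. The leaves below any node are consecutive. So the paths joining these pairs use each tree edge at most twice, and hence each node at most three times.

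For each chosen pair $uv$, we have $\xi:=x_{uv}\in\{0,1\}$. Change $x_{uv}$ to $1-\xi$. On the cycle through $u$, give both edges at $u$ the value $\xi$, and alternate between $0$ and $1$ around the rest of the cycle. Do the same for $v$. This preserves all degrees, and makes $x$ the edge set of a realisation $G$ of $\bd$. Every edge of $G$ is in $H$ or is a chosen pair, so $\con(G)\leq\con(H)+3$.
\end{proof}

\section{Upper Bound in Terms of the Degree Sequence}
\label{sec:upper}

We now construct the host graph. Vertices of similar degree are spread evenly along $[0,1)$. High degrees are paired with low degrees, and vertices whose degrees are paired are joined when they lie close together. A \emph{dyadic interval} is a subinterval of $[0,1)$ of the form $[i2^{-t},(i+1)2^{-t})$, for integers $i,t\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Deleting zero terms does not increase $\Psi(\bd)$, so assume all terms are positive. Let $K:=d_1+\Psi(\bd)$, choose an even integer $\kappa$ with $2^{24}K\leq2^\kappa<2^{26}K$, and let $\epsilon:=2^\kappa$. Let $D:=\vol(V)$. If $D\leq\epsilon$ then any realisation will do, so assume $D>\epsilon$.

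Let $C_1,C_2,\dots$ be the non-empty sets of the form $\{v:2^i\leq d_v<2^{i+1}\}$, in decreasing order of $i$. Let $n_j:=|C_j|$ and $N_j:=n_1+\dots+n_j$. For each $j$, partition $[0,1)$ into intervals $I_v$, for $v\in C_j$, of lengths $|I_v|=d_v/\vol(C_j)$. Then
\begin{equation}
\label{eq:length}
\frac1{2n_j}\leq|I_v|\leq\frac2{n_j}\qquad\text{for }v\in C_j.
\end{equation}
Define the \emph{rank} of $C_j$ to be $r_j:=\lceil\log_2N_j\rceil$, and let $\rk(v):=r_j$ for $v\in C_j$. Let $V_a$ be the (possibly empty) set of vertices of rank $a$, and let $Q_a:=V_{a-1}\cup V_a\cup V_{a+1}$. Note that $|V_0\cup\dots\cup V_a|\leq2^a$.

Let $D_a:=\vol(V_0\cup\dots\cup V_a)$, with $D_{-1}:=0$. For $\tau\in(0,D]$, let $\rho(\tau)$ be the $a$ with $D_{a-1}<\tau\leq D_a$. Let $M_{ab}$ be the length of the interval
$$\{\tau\in(\epsilon,D):\ \rho(\tau)=a\text{ and }\rho(D+\epsilon-\tau)=b\}.$$
Then $M_{ab}=M_{ba}$ and $\sum_{a,b}M_{ab}=D-\epsilon$. Call $(a,b)$ \emph{active} if $M_{ab}>0$. The displayed interval is contained in $[D+\epsilon-D_b,D_a]$. So by \eqref{eq:psi}, each active pair satisfies
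\begin{equation}
\label{eq:M}
M_{ab}+\epsilon\leq D_a+D_b-D\leq\sqrt{K2^{a+b}}.
\end{equation}
In particular $2^{a+b}\geq\epsilon^2/K\geq2^\kappa$. Define $\ell_{ab}:=2^{-\lfloor(a+b-\kappa)/2\rfloor}\leq1$, so that
\begin{equation}
\label{eq:ell}
2^\kappa\leq2^{a+b}\ell_{ab}^2\leq2^{\kappa+1}.
\end{equation}
Let $\Gamma$ be the graph on $V$ in which distinct vertices $u$ and $v$ are adjacent if, for some active pair $(a,b)$, we have $u\in Q_a$ and $v\in Q_b$, and some dyadic interval of length $\ell_{ab}$ meets both $I_u$ and $I_v$.

The next two claims verify condition (a) of Lemma~\ref{lem:host}. For $X\subseteq V$ and $z\in[0,1)$, define
$$f^X_a(z):=\min\Big\{1,\ \frac{8}{2^a}\sum_{v\in X\cap Q_a}\frac{\mathbf1_{I_v}(z)}{|I_v|}\Big\}.$$

\begin{claim}
\label{cl:vol}
$\vol(X)\leq\sum_a\vol(V_a)\int_0^1f^X_a$ for every $X\subseteq V$.
\end{claim}
\begin{proof}
Let $\xi_j(z):=1$ if $z\in I_v$ for some $v\in X\cap C_j$, and $\xi_j(z):=0$ otherwise. Fix $z$. We first prove by induction on $p$ that
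\begin{equation}
\label{eq:prefix}
\sum_{j\leq p}n_j\xi_j(z)\leq\sum_{j\leq p}n_jf^X_{r_j}(z).
\end{equation}
This is trivial for $p=0$. For $p\geq1$, let $U:=\{j\leq p:N_j>\frac12N_p\}$, which is a non-empty final segment of $\{1,\dots,p\}$. Let $N:=\sum_{j\in U}n_j\geq\frac12N_p$ and $\Xi:=\sum_{j\in U}n_j\xi_j(z)\leq N$. The ranks $r_j$ with $j\in U$ differ by at most $1$, and satisfy $2^{r_j}\leq2N_p\leq4N$. So by \eqref{eq:length}, each $j\in U$ has
$$f^X_{r_j}(z)\geq\min\Big\{1,\frac8{4N}\cdot\frac\Xi2\Big\}=\frac\Xi N.$$
Hence $\sum_{j\in U}n_jf^X_{r_j}(z)\geq\Xi$, and induction applies to the remaining indices. This proves \eqref{eq:prefix}.

The averages $\vol(C_j)/n_j$ are positive and decreasing in $j$. So summation by parts turns \eqref{eq:prefix} into
$$\sum_j\vol(C_j)\xi_j(z)\leq\sum_j\vol(C_j)f^X_{r_j}(z).$$
The integral of the left side over $z$ is $\vol(X)$.
\end{proof}

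\begin{claim}
\label{cl:hall}
$\sigma(X,Y)\leq\frac12\ee_\Gamma(X,Y)+\epsilon$ for all $X,Y\subseteq V$.
\end{claim}
\begin{proof}
The numbers $\vol(V_a)-\sum_bM_{ab}$ are non-negative and sum to $\epsilon$. So Claim~\ref{cl:vol} gives $\vol(X)\leq\epsilon+\sum_{a,b}M_{ab}\int_0^1f^X_a$. Similarly $\vol(Y)\leq\epsilon+\sum_{a,b}M_{ab}\int_0^1f^Y_b$. Adding these and subtracting $D$,
\begin{equation}
\label{eq:sigma}
\sigma(X,Y)\leq\epsilon+\sum_{a,b}M_{ab}\int_0^1(f^X_a+f^Y_b-1).
\end{equation}
Fix an active pair $(a,b)$ and a dyadic interval $J$ of length $\ell:=\ell_{ab}$. Define
$$\lambda_v:=\frac{|I_v\cap J|}{|I_v|},\qquad x:=\sum_{u\in X\cap Q_a}\lambda_u,\qquad y:=\sum_{v\in Y\cap Q_b}\lambda_v.$$
Let $P$ be the sum of $\lambda_u\lambda_v$ over all $u\in X\cap Q_a$ and $v\in Y\cap Q_b$ with $u\neq v$. Let $\alpha,\beta\in[0,1]$ be the averages of $f^X_a$ and $f^Y_b$ on $J$. Then $\alpha\leq8x/(2^a\ell)$ and $\beta\leq8y/(2^b\ell)$. We show that
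\begin{equation}
\label{eq:block}
M_{ab}\int_J(f^X_a+f^Y_b-1)=M_{ab}\,\ell\,(\alpha+\beta-1)\leq\tfrac1{32}P.
\end{equation}
We may assume $\alpha+\beta>1$. Since $\alpha+\beta-1\leq\alpha\beta$, it follows from \eqref{eq:M} and \eqref{eq:ell} that
$$M_{ab}\,\ell\,(\alpha+\beta-1)\leq\frac{64M_{ab}}{2^{a+b}\ell}\,xy\leq64\sqrt{K/2^\kappa}\;xy\leq\tfrac1{64}xy.$$
If $|a-b|\geq3$, then $Q_a\cap Q_b=\emptyset$ and $P=xy$. Otherwise $2^a\ell$ and $2^b\ell$ are both at least $2^{\kappa/2-1}\geq2^{11}$. As $\alpha$ or $\beta$ exceeds $\frac12$, we then have $\max\{x,y\}\geq2$, and so $P\geq xy-\min\{x,y\}\geq\frac12xy$. This proves \eqref{eq:block}.

Now sum \eqref{eq:block} over all $J$ and all active $(a,b)$. A pair $(u,v)\in X\times Y$ contributes only if $uv\in E(\Gamma)$. It does so for at most nine pairs $(a,b)$, and for each of these the sum of $\lambda_u\lambda_v$ over $J$ is at most $1$. So \eqref{eq:sigma} gives $\sigma(X,Y)\leq\epsilon+\frac9{32}\ee_\Gamma(X,Y)$.
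\end{proof}

We turn to condition (b). The following two properties of $\Gamma$ are all that we need.
\begin{enumerate}
\item[(P1)] There are no edges $uv$ and $u'v'$ with $\rk(u')\geq\rk(u)+3$ and $\rk(v')\geq\rk(v)+3$.
\item[(P2)] For each edge $uv$, some dyadic interval of length at most $2^{(\kappa+3-\rk(u)-\rk(v))/2}$ meets both $I_u$ and $I_v$.
\end{enumerate}
Property (P1) holds since $\rho$ is non-decreasing, so no two active pairs $(a,b)$ and $(a',b')$ have $a<a'$ and $b<b'$. Property (P2) follows from \eqref{eq:ell}.

Let $H$ be a spanning subgraph of $\Gamma$ with $\deg_H(v)\leq2d_v$ for all $v$. We construct an embedding of $H$. First define intervals of integers $R_0\supset R_1\supset\dots\supset R_S=\emptyset$, starting with $R_0:=[0,\max_v\rk(v)]$. Suppose $R_s=[a_s,b_s]$ is non-empty. If no edge of $H$ joins a vertex of rank $b_s$ to a vertex of rank at least $a_s$, let $R_{s+1}:=[a_s,b_s-1]$. Otherwise let $R_{s+1}:=[a_s+1,b_s]$. By induction, for each $s<S$:
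\begin{enumerate}
\item[(P3)] No edge of $H$ joins a vertex of rank greater than $b_s$ to a vertex of rank at least $a_s$.
\end{enumerate}

For an integer $t\geq0$, let $\eta_t:=\kappa+2t+8$. Call an index $s$ \emph{$t$-low} if $s\in\{0,S\}$ or $a_s+b_s\leq\eta_t$. A \emph{piece} is a triple $(J,p,q)$ such that, for some $t$:
\begin{itemize}
\item $J$ is a dyadic interval of length $2^{-t}$,
\item $p<q$ and both are $t$-low, and
\item if $t\geq1$, then no index strictly between $p$ and $q$ is $(t-1)$-low.
\end{itemize}
Choose distinct points $z_v\in I_v$, for $v\in V$. The \emph{vertices} of the piece are those $v$ with $z_v\in J$ and $\rk(v)\in R_p\setminus R_q$.

Start with the piece $([0,1),0,S)$, whose vertex set is $V$. Repeatedly split each piece $(J,p,q)$ with at least two vertices as follows, where $|J|=2^{-t}$. If some $s$ with $p<s<q$ is $t$-low, split it into $(J,p,s)$ and $(J,s,q)$. Otherwise split it into $(J_0,p,q)$ and $(J_1,p,q)$, where $J_0$ and $J_1$ are the halves of $J$. In both cases we obtain two pieces that partition the vertices of $(J,p,q)$. The process terminates, since the points $z_v$ are distinct and each branch has at most $S$ splits of the first kind. It therefore gives an embedding of $H$ in a binary tree.

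\begin{claim}
\label{cl:boundary}
If $A$ is the vertex set of a piece, then at most $2^{\kappa+17}$ edges of $H$ have exactly one endpoint in $A$.
\end{claim}
\begin{proof}
Let the piece be $(J,p,q)$, where $|J|=2^{-t}$. By \eqref{eq:length}, an interval of length $\lambda$ meets $I_v$ for at most $2n_j\lambda+2$ vertices $v\in C_j$. Call $v\in C_j$ \emph{exceptional} if $I_v$ contains a point within distance $1/n_j$ of an endpoint of $J$. Each $C_j$ has at most $12$ exceptional vertices, and $\sum_j\max_{v\in C_j}d_v\leq3d_1$. So at most $72d_1$ edges of $H$ meet exceptional vertices. Every other vertex $v$ is either \emph{inside}, meaning $I_v\subseteq J$, or \emph{outside}, meaning $I_v\cap J=\emptyset$.

Let $E'$ be the set of edges $uv$ of $H$ with $u\in A$ and $v\notin A$, where neither $u$ nor $v$ is exceptional. Then $u$ is inside. The \emph{type} of such an edge is the pair $(g,g')$ of ranks of its endpoints, ordered so that $g\leq g'$. We show that each type satisfies
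\begin{equation}
\label{eq:quadrant}
g\leq\eta_t-b\quad\text{and}\quad g'\leq b\qquad\text{for some }b\in\{b_p,\ b_q,\ \tfrac12\eta_t\},
\end{equation}
where $b_q$ is omitted if $q=S$.

First suppose $\rk(v)\notin R_p\setminus R_q$. Then for some $s\in\{p,q\}$, exactly one of $g$ and $g'$ is in $R_s$. This forces $s\notin\{0,S\}$, so $a_s+b_s\leq\eta_t$. By (P3), $g<a_s$ and $g'\leq b_s$. Thus \eqref{eq:quadrant} holds with $b=b_s$.

Now suppose $g,g'\in R_p\setminus R_q$. Then $v$ is outside, so $t\geq1$ and the dyadic interval given by (P2) properly contains $J$. Hence $2^{1-t}\leq2^{(\kappa+3-g-g')/2}$, that is,
$$g+g'\leq\eta_t-7.$$
If $g'\leq g+2$, then \eqref{eq:quadrant} holds with $b=\frac12\eta_t$. If $b_p\leq g'+2$, then it holds with $b=b_p$. So assume $g'\geq g+3$ and $b_p\geq g'+3$, and follow the sequence $R_p,R_{p+1},\dots$. Initially $a_p\leq g$. Whenever $a_s=g+3$ and $b_s\geq g'+3$, property (P1) forces $R_{s+1}=[a_s,b_s-1]$. So we reach an index $s>p$ with $a_s\leq g+3$ and $b_s=g'+2$. Since $g'\in R_s$, we have $s<q$. But $a_s+b_s\leq g+g'+5\leq\eta_{t-1}$, contradicting the definition of a piece. This proves \eqref{eq:quadrant}.

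Next we count the edges in $E'$ of a fixed type $(g,g')$. By \eqref{eq:length}, at most $2\cdot2^{a-t}$ vertices of any rank $a$ are inside. So at most $4\cdot2^{g+g'-2t}$ of these edges have both endpoints inside.

Suppose instead that such an edge has an outside endpoint $v\in C_j$. Let $\Lambda:=2^{(\kappa+3-g-g')/2}$. By (P2), $I_v$ meets the largest dyadic interval that contains $J$ and has length at most $\Lambda$. As $v$ is not exceptional, $\Lambda>1/n_j$. So there are at most $2n_j\Lambda+2\leq4n_j\Lambda$ choices for $v$ in $C_j$, and hence at most $4\cdot2^a\Lambda$ choices of any rank $a$. Allowing either rank for the outside endpoint, this gives at most $16\cdot2^{g+g'-t}\Lambda$ edges.

Write $g+g'=\eta_t-i$, where $i\geq0$ by \eqref{eq:quadrant}. Then the number of edges in $E'$ of type $(g,g')$ is at most
$$4\cdot2^{g+g'-2t}+16\cdot2^{g+g'-t}\Lambda=2^{\kappa+10-i}+2^{\kappa+(19-i)/2}\leq2^{\kappa+11-i/2}.$$
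By \eqref{eq:quadrant}, there are at most $3(i+1)$ types for each $i$. Since $\sum_{i\geq0}(i+1)2^{-i/2}<12$, at most $72d_1+36\cdot2^{\kappa+11}\leq2^{\kappa+17}$ edges of $H$ have exactly one endpoint in $A$.
\end{proof}

By Claim~\ref{cl:boundary}, our embedding routes at most $2^{\kappa+17}$ edges along each tree edge. Hence $\con(H)\leq W:=3\cdot2^{\kappa+17}$, which is condition (b). Claim~\ref{cl:hall} is condition (a). So Lemma~\ref{lem:host} gives a realisation $G$ of $\bd$ with
\begin{equation*}
\tw(L(G))+1=\con(G)\leq W+8\epsilon+3\leq2^{\kappa+19}<2^{45}K.\qedhere
\end{equation*}
\end{proof}

\section{Pathwidth and Degree Sequences}
\label{sec:pw}

When only the order and size are prescribed, Theorem~\ref{thm:size} shows that treewidth and pathwidth have the same minimum. For degree sequences, the ratio of the two minima is unbounded.

\begin{proposition}
For every integer $r\geq1$, there is a graphic sequence $\bd$ with $d_1+\Psi(\bd)\leq115\cdot4^r$ such that every realisation $G$ of $\bd$ has
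$$\pw(L(G))\geq\tfrac3{32}(r+1)4^r-1.$$
\end{proposition}
\begin{proof}
Let $N:=2^{4r+1}$. For $0\leq i\leq r$, let $\bd$ have $4^{-i}N$ terms equal to $2^{r+i}$. This sequence is realised by a disjoint union of regular complete bipartite graphs. It has $d_1=4^r$ and $n\leq\frac43N$.

If $d_j=2^{r+i}$, then $j\leq\frac43\cdot4^{-i}N$. So $d_j\leq2^r\sqrt{4N/(3j)}$ for all $j$, and hence $\vol(X)\leq2^{r+1}\sqrt{4N|X|/3}$ for all $X$. Suppose $\sigma(X,Y)>0$, where by symmetry $\vol(Y)\geq\vol(X)$. Then $\vol(Y)>\frac12\vol(V)\geq2^{r-1}N$, which gives $N<\frac{64}3|Y|$. Thus $\sigma(X,Y)\leq\vol(X)\leq\frac{32}3\cdot2^r\sqrt{|X||Y|}$, and so $\Psi(\bd)\leq114\cdot4^r$.

For the pathwidth we use the standard degree bound for linear arrangements. Take an optimal labelling of a realisation $G$, as in Theorem~\ref{thm:con}. The $j$th nearest neighbour of $v$ has a label differing from that of $v$ by at least $\frac j2$. So the lengths of the edges at $v$ sum to at least $\frac14d_v^2$. Averaging over the $n$ positions,
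\begin{equation*}
\pw(L(G))+1\geq\frac1{8n}\sum_vd_v^2=\frac{(r+1)4^rN}{8n}\geq\tfrac3{32}(r+1)4^r.\qedhere
\end{equation*}
\end{proof}

So $\tw$ cannot be replaced by $\pw$ in Theorem~\ref{thm:upper}. We leave open the order of the minimum of $\pw(L(G))$ over the realisations of a given sequence, as well as the best constant $C$ in Theorem~\ref{thm:upper}.

\end{document}
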